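\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof that squares of bipartite graphs\\
can be far from chromatic-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The square $G^2$ of a graph $G$ is obtained from $G$ by joining every two
vertices that have a common neighbor. A graph is {\em chromatic-choosable} when
its list chromatic number $\chi_\ell$ equals its chromatic number $\chi$. Using
mutually orthogonal Latin squares, Kim and Park found, for every prime $n\ge3$,
a bipartite graph $G$ with $\chi_\ell(G^2)-\chi(G^2)>n^2-6n+3$.

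We give a short, self-contained proof of their theorem. We also show that an
unbounded gap needs neither Latin squares nor primes: it is enough that distinct
binary words differ in some coordinate. In the resulting bipartite graphs, the
gap is linear in the number of vertices.
\end{abstract}

\noindent
{\bf Keywords:} Bipartite graph, square of a graph, list coloring,
chromatic-choosable

\noindent
{\bf 2020 Mathematics Subject Classification: 05C15}

\section{Introduction}

A coloring of the vertices of a graph $H$ is {\em proper} if no edge has both
ends of the same color, and the {\em chromatic number} $\chi(H)$ is the smallest
number of colors in such a coloring. The {\em list chromatic number}
$\chi_\ell(H)$ is the smallest $k$ such that, however each vertex is given a list
of at least $k$ colors, a proper coloring can be chosen from the lists. We call
$\chi_\ell(H)-\chi(H)$ the {\em gap} of $H$. It is never negative, and $H$ is
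{\em chromatic-choosable} if it is zero. The {\em square} $G^2$ of a graph $G$
has vertex set $V(G)$, and its edges are the pairs at distance one or two in $G$.

Kostochka and Woodall \cite{KW} conjectured that all squares are
chromatic-choosable. Kim and Park \cite{KP1} refuted this, and further
counterexamples appear in \cite{KKP,Kosar}; see \cite{Cranston} for a survey.
The bipartite case is of special interest because total graphs are squares of
bipartite graphs. Kim and Park \cite{KP2} settled this case too. For every prime
$n\ge3$, they built a bipartite graph on $n(n^2+2n-1)$ vertices whose square has
gap greater than $n^2-6n+3$. Much smaller bipartite counterexamples come from
the later work of Hasanvand \cite{Hasanvand} and Noel \cite{Noel}, but these have
maximum degree three, so they cannot give an unbounded gap.

The plan of \cite{KP2}, which we keep, is to make one side of $G$ induce a
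complete multipartite graph in $G^2$ while the other side needs few colors. It
is carried out there with orthogonal Latin squares, vertex duplication, a lemma
from \cite{KP1}, a count of edge-disjoint cliques, and a bound of
Vetr\'{\i}k \cite{Vetrik}.

In this paper, the vertices of the second side are functions, each joined to the
points of its graph. The whole structure of $G^2$ that we need then follows from
interpolation at two points, for which functions of a single coordinate suffice.
On binary words there is nothing to solve, and we obtain a gap linear in the
number of vertices (Theorem~\ref{binary}). On $\Z_n^2$ we draw a line through two
points, and obtain the theorem of Kim and Park for their own graphs
(Theorem~\ref{main}). Neither proof relies on a cited result.

Several ingredients are not new. The list assignment in Lemma~\ref{lower} is the
standard one for complete multipartite graphs, and the bound it gives is that of
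Vetr\'{\i}k \cite{Vetrik}; see also Kierstead \cite{Kierstead}. Kosar et
al.\ \cite{Kosar} already described the graphs of \cite{KP1} by points and lines
instead of Latin squares. Our interpolating families are covering arrays of
strength two, or equivalently clique coverings of complete multipartite graphs
\cite{BCBM}, and it is well known that these can have logarithmic size
\cite{GKV}. The closest precursor of Theorem~\ref{binary} is the final remark of
\cite{KP2}, which states without proof that the duplication can be iterated for
prime $n$.

\section{Construction}

Let $\Z_n$ denote the integers modulo $n$, where $n\ge2$ need not be prime.

\begin{construction}\label{construction} \rm
Let $X$ be a nonempty finite set, and let $F$ be a set of functions from $X$ to
$\Z_n$. The bipartite graph $G(F)$ has sides $X\times\Z_n$ and $F$, and each
$f\in F$ is adjacent to the points $(x,f(x))$, $x\in X$.
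\end{construction}

Two functions are {\em parallel} if their difference is constant. This relation
splits $F$ into {\em parallel classes}. We say that $F$ {\em interpolates} if,
for all distinct $x,x'\in X$ and all $i,i'\in\Z_n$, some $f\in F$ has $f(x)=i$
and $f(x')=i'$.

\begin{lemma}\label{upper}
If $F$ has $m$ parallel classes and $G=G(F)$, then $\chi(G^2)\le |X|+m$.
\end{lemma}

\begin{proof}
Color each point $(x,i)$ by $x$, and use one new color for each parallel class.
Two vertices of the same color lie on the same side, so we need only check that
they have no common neighbor. This holds because a function has just one value
at $x$, and distinct parallel functions agree nowhere.
\end{proof}

\begin{lemma}\label{lower}
If $F$ interpolates and $G=G(F)$, then
\[ \chi_\ell(G^2)>(n-1)\left\lfloor\frac{2|X|-1}{n}\right\rfloor . \]
\end{lemma}

\begin{proof}
Put $s=\lfloor(2|X|-1)/n\rfloor$, and split a set $C$ of $ns$ colors into blocks
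$C_i$, $i\in\Z_n$, of size $s$. Give each point $(x,i)$ the list $C\setminus C_i$
and each function the list $C$. All lists have at least $(n-1)s$ colors.

Suppose that $G^2$ is properly colored from these lists. Each set
$\{x\}\times\Z_n$ uses at least two colors, since no color lies in all of its
lists. For $x\ne x'$, any points $(x,i)$ and $(x',i')$ have a common neighbor by
interpolation, so they receive different colors. Hence
$2|X|\le|C|=ns\le2|X|-1$, a contradiction.
\end{proof}

We apply the lemmas first to binary words.

\begin{theorem}\label{binary}
Let $d\ge1$, and let $F$ consist of all functions $\{0,1\}^d\to\Z_4$ that depend
on at most one coordinate. Then the bipartite graph $G=G(F)$ has
$2^{d+2}+12d+4$ vertices, and
\[ \chi_\ell(G^2)-\chi(G^2)\ge 2^{d-1}-3d-3 . \]
\end{theorem}

\begin{proof}
Distinct words differ in some coordinate, and a function of that coordinate can
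take any two prescribed values on them. So $F$ interpolates. It consists of $4$
constants and $12$ other functions for each coordinate, and so it has $3d+1$
parallel classes, each of size $4$. Lemmas~\ref{upper} and~\ref{lower} give
$\chi(G^2)\le2^d+3d+1$ and $\chi_\ell(G^2)\ge3(2^{d-1}-1)+1$. Now subtract.
\end{proof}

Thus the gap is unbounded. We next treat the particular graph $G_n$ that Kim and
Park define for a prime $n\ge3$ \cite[Construction~2.1]{KP2}. Its vertices are
$v^l_{k,j}$, $w_{i,j}$, $u_{i,j}$ and $s_j$, where $i,j,k,l\in\Z_n$ and $i\ne0$.
With the entries of their Latin squares written out, its edges are
\begin{equation}\label{edges}
w_{i,j}\,v^l_{k,\,j+i(k-1)},\qquad
u_{i,j}\,v^l_{k,\,j+i(l-1)},\qquad
s_j\,v^l_{k,j},
\end{equation}
for all such $i,j,k,l$. The following statement contains their main theorem
\cite[Theorem~2.8]{KP2}. The small numerical gain comes only from evaluating the
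floor exactly.

\begin{theorem}\label{main}
For every prime $n\ge3$,
\[ \chi_\ell(G_n^2)-\chi(G_n^2)>n^2-5n+2>n^2-6n+3 . \]
\end{theorem}

\begin{proof}
Let $X=\Z_n^2$, and let $F$ consist of the functions $(x_1,x_2)\mapsto ax_t+b$
with $a,b\in\Z_n$ and $t\in\{1,2\}$. Identify $v^l_{k,j}$ with the point
$((k-1,l-1),j)$, and $w_{i,j}$, $u_{i,j}$, $s_j$ with the functions $ix_1+j$,
$ix_2+j$, $j$, respectively. Then (\ref{edges}) says that $G_n=G(F)$.

If $x\ne x'$, choose $t$ with $x_t\ne x'_t$. As $n$ is prime, the equations
$ax_t+b=i$ and $ax'_t+b=i'$ have a solution $(a,b)$ for any $i,i'\in\Z_n$. So $F$
interpolates. It has $2n-1$ parallel classes: the constants, and one class for
each pair $(a,t)$ with $a\ne0$. By Lemmas~\ref{upper} and~\ref{lower},
\[ \chi_\ell(G_n^2)-\chi(G_n^2)>(n-1)(2n-1)-(n^2+2n-1)=n^2-5n+2 . \qedhere \]
\end{proof}

\begin{remark} \rm
Theorem~\ref{binary} alone gives a gap greater than $n^2-6n+3$ for every integer
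$n\ge4$, prime or not. (For $n=3$ this number is negative.) Indeed, let $d$ be
least with $2^{d-1}\ge n^2$. Since $2^{n-2}\ge n$, we have $d\le2n-3$, so the gap
is at least $n^2-6n+6$. The graph has fewer than $16n^2+24n$ vertices, whereas
$G_n$ has more than $n^3$.
\end{remark}

\section{Further Discussion}

In Theorem~\ref{binary}, the side $F$ is so small that even the parallel classes
can be ignored. Giving every function its own color shows that
$\chi(G^2)\le2^d+12d+4$, and the gap still tends to infinity. In this form the
argument uses $\Z_4$ only as a set of four symbols.

In the same graph, each point has exactly one neighbor in each parallel class,
and hence has degree $3d+1$. The gap is therefore exponential in the maximum
degree of one side. Kim and Park \cite{KP2} asked whether the gap must be zero
when this degree is at most two. Noel's counterexample \cite{Noel} to the List
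Total Coloring Conjecture shows that it can be one.

Finally, let $g(N)$ be the largest gap of the square of a bipartite graph with
$N$ vertices. Noel, West, Wu and Zhu \cite{NWWZ} proved that every graph $H$ with
$N$ vertices satisfies
$\chi_\ell(H)\le\max\{\chi(H),\lceil(N+\chi(H)-1)/3\rceil\}$. Together with
Theorem~\ref{binary}, this gives
\[ \frac18\le\limsup_{N\to\infty}\frac{g(N)}{N}\le\frac13 . \]

\begin{question}
What is the value of $\limsup_{N\to\infty}g(N)/N$?
\end{question}

\end{document}
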